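\documentclass{article}
\usepackage[total={6.1in,8.2in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Known Theorem}
\newtheorem{defin}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ER}{\exists\R}
\newcommand{\AR}{\forall\R}
\newcommand{\EAR}{\exists\forall\R}
\newcommand{\DAR}{\exists^D\!\cdot\!\forall\R}
\newcommand{\DDR}{\exists^D\!\cdot\!\forall^D\!\cdot\!(\ER\cap\AR)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Exact Complexity of Evolutionary Stability\\ with Four or More Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conitzer proved that it is $\Sigma_2^P$-complete to decide whether a symmetric two-player game has an evolutionarily stable strategy. Blanc and Hansen placed the multi-player problem in $\EAR$, the real analogue of $\Sigma_2^P$, and asked for its exact complexity. I prove that it is $\EAR$-complete for every fixed number of players from four on, even when all players receive the same payoff. The same holds for locally superior strategies. With three players, both quantifiers can be made Boolean at the price of an oracle in $\ER\cap\AR$. So the number four is optimal, unless the same can be done for every problem in $\EAR$.
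\end{abstract}

\section{Introduction}

The complexity of a solution concept can depend on the number of players. Many decision problems about Nash equilibria are NP-complete for two players, but with three players they become complete for $\ER$, the class of the existential theory of the reals~\citep{SS17,GMVY18}. (Section~\ref{se:background} defines the classes that we need.) This paper studies the corresponding question for evolutionary stability, a concept introduced for pairwise contests by Maynard Smith and Price~\citep{MSP73} and extended to larger groups in~\citep{Palm84,BCV97}.

A symmetric $m$-player game consists of a finite set $S$ of pure strategies and rational payoffs $u(s;s_2,\dots,s_m)$ that do not depend on the order of $s_2,\dots,s_m$. We extend $u$ multilinearly. Let $\Delta(S)$ be the simplex of mixed strategies, and let
\[
F_s(\sigma)=u(s;\sigma,\dots,\sigma)
\]
be the payoff of $s$ in a population that plays $\sigma$.

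\begin{defin}[\citep{Palm84,BCV97}]
A strategy $\sigma$ is an {\em evolutionarily stable strategy (ESS)} if for every $\tau\ne\sigma$,
\begin{equation}\label{eq:ess}
(\tau-\sigma)\cdot F\big(\sigma+\eps(\tau-\sigma)\big)<0\quad\text{for all sufficiently small }\eps>0 .
\end{equation}
If this fails for $\tau$, then $\tau$ {\em invades} $\sigma$. The strategy $\sigma$ is a {\em locally superior strategy (LSS)} if $(\tau-\sigma)\cdot F(\tau)<0$ for all $\tau\neq\sigma$ in some neighborhood of $\sigma$. In the problems ESS$_m$ and LSS$_m$, we are given a symmetric $m$-player game and asked whether it has an ESS, respectively an LSS.
\end{defin}

Every LSS is an ESS, and every ESS is a symmetric Nash equilibrium. The two concepts coincide for two players~\citep{HSS79}, but not for four~\citep{Mil08}.

In a {\em partnership game}, $u$ is symmetric in all $m$ arguments, so all players are paid the same. The polynomial $P(\sigma)=u(\sigma;\sigma,\dots,\sigma)$ then satisfies $F=\nabla P/m$. A nonconstant polynomial in $\eps$ is strictly monotone for small $\eps>0$. Hence in such a game, $\sigma$ is an ESS if and only if it is a strict local maximizer of $P$ {\em along every segment} of $\Delta(S)$ that starts at $\sigma$. Every polynomial of degree at most $m$ on $\Delta(S)$ arises as $P$: multiply its terms by powers of $\sum_s\sigma_s$ to make it homogeneous, and symmetrize the coefficients. In the same way, every polynomial map of degree at most $m-1$ on $\Delta(S)$ is the map $F$ of some symmetric game.

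\medskip
\noindent{\bf Example.} Consider the four-player partnership game with three strategies and
\[
P(\sigma)=-(\sigma_1^2+\sigma_2^2+\sigma_3^2-2/5)^2 .
\]
The maximizers of $P$ form a circle inside the simplex. A line meets this circle at most twice, so each of its points is an ESS. None of them is an LSS.
\medskip

Etessami and Lochbihler~\citep{EL08} showed that ESS$_2$ is NP-hard, coNP-hard, and in $\Sigma_2^P$. Nisan~\citep{Nis06} raised the lower bound, and Conitzer~\citep{Con19} proved $\Sigma_2^P$-completeness. The closest work to this paper is by Blanc and Hansen~\citep{BH22}. They observed that $\Sigma_2^P$-hardness extends to every $m\geq3$ and that ESS$_m$ and LSS$_m$ lie in $\EAR$. For five players they proved hardness for $\DAR$, the subclass in which the existential variables are Boolean. They left the exact complexity open, and pointed out that even $\ER$-hardness was unknown. They also raised the possibility that a Boolean existential quantifier suffices, on the grounds that stable strategies are isolated. The example shows that an ESS need not be isolated when $m\ge4$. An LSS always is, but we will see that this does not make the problem any easier.

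The main result, Theorem~\ref{th:main}, is that {\em ESS$_m$ and LSS$_m$ are $\EAR$-complete for every $m\geq4$}. Theorem~\ref{th:three} gives a smaller upper bound for three players. The table summarizes the situation for both problems.

\begin{center}
\begin{tabular}{c|l|l}
players & previously known~\citep{Con19,BH22} & this paper\\ \hline
2 & $\Sigma_2^P$-complete & \\
3 & $\Sigma_2^P$-hard, in $\EAR$ & in $\DDR$\\
4 & $\Sigma_2^P$-hard, in $\EAR$ & $\EAR$-complete\\
5 or more & $\DAR$-hard, in $\EAR$ & $\EAR$-complete
\end{tabular}
\end{center}

After some background (Section~\ref{se:background}) and a discussion of the results (Section~\ref{se:significance}), the proof proceeds in two steps. Section~\ref{se:regular} contains the main one, Lemma~\ref{le:regular}: the witness of a true $\exists\forall$ sentence can be taken to be a regular solution of a quadratic system that we can write down in polynomial time. Section~\ref{se:four} builds a game whose residents solve this system and whose mutants search for a counterexample to the residents' witness. Section~\ref{se:three} treats three players.

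I do not determine the exact complexity of the three-player problem. Appendix~\ref{se:sdp} identifies an obstacle to placing it in $\Sigma_2^P$: it is at least as hard as strict semidefinite feasibility.

\section{Background on Real Complexity Classes}
\label{se:background}

All inputs are finite strings, and all reductions are polynomial-time many-one reductions. Let $\varphi$ range over Boolean combinations of polynomial equations and inequalities with integer coefficients. The classes $\ER$, $\AR$, and $\EAR$ consist of the problems that reduce to deciding sentences of the form $\exists x\,\varphi$, $\forall y\,\varphi$, and $\exists x\forall y\,\varphi$, respectively, where $x$ and $y$ are vectors of real variables. Following~\citep{BH22}, the operators $\exists^D\cdot$ and $\forall^D\cdot$ denote quantification over Boolean strings of polynomial length. Thus $\Sigma_2^P=\exists^D\!\cdot\!\forall^D\!\cdot\!\mathrm{P}$, and
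\[
\Sigma_2^P\ \subseteq\ \DDR\ \subseteq\ \DAR\ \subseteq\ \EAR\ \subseteq\ \mathrm{PSPACE}.
\]
None of these inclusions is known to be strict or to be an equality.

We use two known results. The first is due to Schaefer and \v{S}tefankovi\v{c}, building on Jungeblut, Kleist, and Miltzow~\citep{JKM24}. It is the second-level, bounded-closed case in the corrected version of~\citep{SS24}.

\begin{known}[\citep{SS24}]\label{kn:bounded}
It is $\EAR$-complete to decide sentences
\[
(\exists x\in[-1,1]^n)(\forall y\in[-1,1]^k)\ \varphi(x,y)
\]
in which $\varphi$ is built from strict polynomial inequalities using only $\wedge$ and $\vee$.
\end{known}

The second is a consequence of effective quantifier elimination.

\begin{known}[{\citep[Theorem 14.16]{BPR06}}]\label{kn:qe}
There is a constant $c$ with the following property. Every prenex formula of length $L$ with at most two blocks of real quantifiers is equivalent to a quantifier-free formula whose polynomials have degree at most $D=2^{L^c}$ and integer coefficients of absolute value less than $2^D$.
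\end{known}

We also use Sard's theorem and two basic facts about semialgebraic sets~\citep[Chapter 2]{BCR98}: such a set has finitely many connected components, and it is a finite union of smooth semialgebraic manifolds.

\section{Significance of the Results}
\label{se:significance}

The definition of an ESS has the form ``there is a resident such that every mutant fails.'' Conitzer's theorem says that with two players these quantifiers have exactly the power of Boolean ones. Theorem~\ref{th:main} says that with four players they have the full power of real ones. So any algorithm for the four-player problem decides arbitrary $\exists\forall$ sentences over the reals.

The result does not depend on the choice between the two definitions. The games that we construct either have an LSS or have no ESS at all, so hardness holds for every notion of stability that lies between the two. For example, in a partnership game, being a strict local maximizer of $P$ is such a notion. Since it has an evident $\exists\forall$ description, it is $\EAR$-complete to decide whether a quartic polynomial has a strict local maximizer on the simplex. Ahmadi and Zhang~\citep{AZ22qp} proved NP-hardness for related problems about the existence of local optima.

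The analogy with Nash equilibrium suggests that $\EAR$-completeness should begin at three players. By Theorem~\ref{th:three}, this would imply $\EAR=\DDR$. Unless that collapse occurs, four is the exact threshold.

\section{Hardness with Regular Witnesses}
\label{se:regular}

A zero of a polynomial map is {\em regular} if the Jacobian matrix there is injective. We begin with a routine way of simplifying equations.

\begin{lemma}\label{le:simplify}
Consider a system of integer polynomial equations, of degree bounded by a constant, whose real zeros have all coordinates in $[-1,1]$. In polynomial time we can add variables and obtain a system of degree at most two, with integer coefficients of absolute value at most $2$, such that the following holds. The new zeros have all coordinates in $[-1,1]$, they project bijectively onto the old zeros, and a regular old zero corresponds to a regular new zero.
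\end{lemma}
\begin{proof}
Suppose all coefficients have absolute value less than $2^L$. Introduce variables for $2^{-1},\dots,2^{-L}$ by repeated halving. Introduce variables for the monomials, multiplying in one factor at a time. Divide each original equation by $2^L$ and expand its coefficients in binary. It becomes a signed sum of distinct products of at most two variables. Each new variable is defined as a function of earlier ones. So a vector in the kernel of the new Jacobian is determined by its old coordinates, and these form a vector in the kernel of the old Jacobian.
\end{proof}

We will reduce from the following problem.

\begin{defin}[UNCOVERED-POINT]
We are given integers $1\le n\leq k$ and a vector $q$ of polynomials in $y=(y_1,\dots,y_k)$, of degree at most two and with integer coefficients of absolute value at most $2$. The real zeros of $q$ are promised to lie in $[-1,1]^k$. A point $x$ is {\em covered} if $x=(y_1,\dots,y_n)$ for some zero $y$ of $q$. We are asked whether some $x\in[-1,1]^n$ is uncovered.
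\end{defin}

\begin{lemma}\label{le:uncovered}
UNCOVERED-POINT is $\EAR$-hard.
\end{lemma}
\begin{proof}
Take a sentence of length $L$ as in Known Theorem~\ref{kn:bounded}, with atoms written as $t>0$. Replace each atom by $t$, each $\wedge$ by $\min$, and each $\vee$ by $\max$. This gives an expression $\psi$ such that $\varphi$ fails exactly when $\psi\le0$.

Introduce a variable for each subexpression of $\psi$. Sums, differences, and products are described by equations of degree at most two. The relation $w=\max(a,b)$ is described by $(w-a)(w-b)=0$ and $2w-a-b=s^2$, where $s$ is a new variable. For $\min$, use $a+b-2w=s^2$ as the second equation. The condition $\psi\leq0$ becomes $\psi+s^2=0$, with another new $s$.

For $(x,y)$ in the cube, the new variables have absolute value at most $2^L$. Rescale them to lie in $[-1,1]$. For every variable $v$, including the coordinates of $x$ and $y$, add an equation $v^2+\tilde v^2=1$ with a new variable $\tilde v$. Apply Lemma~\ref{le:simplify}, and list the coordinates of $x$ first. Then $x\in[-1,1]^n$ is covered if and only if $\varphi(x,y)$ fails for some $y$ in the cube.
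\end{proof}

Our construction needs parameters that are small and generic. Repeated squaring is the standard source of such numbers (see, e.g.,~\citep{SS17,JKM24}). We use it in the following form.

\begin{lemma}\label{le:tiny}
Given a prenex formula $\Psi(\eps_1,\dots,\eps_p)$ with at most two quantifier blocks, we can compute in polynomial time an integer $K\ge1$, in unary, such that the truth value of $\Psi$ is constant on
\[
\Omega=\{(\eps_1,\dots,\eps_p):\ 0<\eps_i\le\eps_{i-1}^{2^K}\text{ for } i=1,\dots,p\},\qquad\text{where }\eps_0=1/2 .
\]
\end{lemma}
\begin{proof}
Take $D$ from Known Theorem~\ref{kn:qe}, and choose $K$ with $2^K>2D+p\log_2(D+1)$. It suffices to show that each nonzero polynomial in the quantifier-free formula has constant sign on $\Omega$. Among its monomials, choose $\eps^\gamma$ with $(\gamma_p,\dots,\gamma_1)$ lexicographically least. Let $\eps^{\gamma'}$ be another of its monomials, and let $i$ be the largest index with $\gamma_i\neq\gamma'_i$. On $\Omega$ we have
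\[
\eps^{\gamma'}/\eps^\gamma\le\eps_i\,\eps_{i-1}^{-D}\le2^{D-2^K}.
\]
There are at most $(D+1)^p$ monomials, and their coefficients are integers of absolute value less than $2^D$. So the term with $\eps^\gamma$ outweighs all the others together.
\end{proof}

We now come to the main lemma. The uncovered points form a relatively open subset of the cube. We need equations that single out one of them, although we do not know where the set lies. Roughly, we take a point as far as possible from being covered and write down its optimality conditions. One generic perturbation leaves finitely many candidates for the point. A second, in the spirit of the critical point method~\citep{BPR06}, makes the solution regular.

\begin{lemma}\label{le:regular}
Given an instance of UNCOVERED-POINT, we can construct in polynomial time a vector $h$ of polynomials in $z=(z_1,\dots,z_M)$, where $M\geq n$, of degree at most two and with integer coefficients of absolute value at most $2$, such that:
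\begin{enumerate}
\item every real zero of $h$ lies in $[-1,1]^M$;
\item if the answer to the instance is ``yes,'' then $h$ has a regular zero $z$ with $(z_1,\dots,z_n)$ uncovered.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf The construction.}
Let $\T^r\subset\R^{2r}$ be the product of $r$ unit circles, with coordinates $(\cos\theta_i,\sin\theta_i)$. In this proof, $\nabla$ denotes the vector of derivatives with respect to the angles. On a circle with coordinates $(c,s)$, this derivative is $c\,\partial_s-s\,\partial_c$, so it maps polynomials to polynomials without raising the degree. For $\xi\in\T^n$ and $\eta\in\T^k$, let $x(\xi)$ and $y(\eta)$ be their vectors of cosines. Put
\[
f(\xi,\eta)=\sum_{i=1}^n\big(x_i(\xi)-y_i(\eta)\big)^2+\|q(y(\eta))\|^2,
\qquad v(\xi)=\min_{\eta\in\T^k}f(\xi,\eta).
\]
The function $v$ is continuous, and $v(\xi)>0$ if and only if $x(\xi)$ is uncovered.

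Let $w=(\xi,\eta_0,\dots,\eta_n,\mu)$ range over $\T^n\times(\T^k)^{n+1}\times\T^{n+1}=\T^N$. Let $\lambda_0,\dots,\lambda_n$ be the squares of the cosines of $\mu$. For a parameter $a\in\R^{2n}$, set $G_j=f(\xi,\eta_j)+a\cdot\xi$ and consider the equations
\begin{equation}\label{eq:kkt}
\sum_{j=0}^n\lambda_j=1,\qquad \sum_{j=0}^n\lambda_j\nabla_\xi G_j=0,\qquad
G_j=G_0\ \text{ and }\ \nabla_{\eta_j}G_j=0\quad(0\le j\le n).
\end{equation}
Let $H_a(w)$ be the sum of the squares of their residuals. For a second parameter $b\in\R^{2N}$, consider the system
\begin{equation}\label{eq:crit}
w\in\T^N,\qquad\nabla\big(H_a(w)+b\cdot w\big)=0 ,
\end{equation}
where the first condition stands for the $N$ equations of the circles. The degrees are bounded by a constant. A nondegenerate critical point of $H_a(w)+b\cdot w$ on $\T^N$ is a regular zero of~\eqref{eq:crit}. Indeed, the circle equations force a vector in the kernel of the Jacobian to be tangent to $\T^N$, and the other equations then put it in the kernel of the Hessian.

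Let $\Psi(a,b)$ state that~\eqref{eq:crit} has a regular zero $w$ with $x(\xi)$ uncovered. This is an $\exists\forall$ formula of polynomial length: we quantify existentially over $w$, and universally over kernel vectors and zeros of $q$. Apply Lemma~\ref{le:tiny} to $\Psi$, with $(a,b)=(\eps_1,\dots,\eps_p)$ and $p=2n+2N$. Introduce variables $c_0,\dots,c_{pK}$ and the equations
\begin{equation}\label{eq:chain}
2c_0=1,\qquad c_{j+1}=c_j^2\quad(0\le j<pK).
\end{equation}
Substitute $c_{iK}$ for $\eps_i$ in~\eqref{eq:crit}. We obtain $h$ by applying Lemma~\ref{le:simplify} to the union of~\eqref{eq:crit} and~\eqref{eq:chain}, and listing the coordinates of $x(\xi)$ first.

Property 1 is immediate. The system~\eqref{eq:chain} has a unique solution, this solution is regular, and it gives a parameter vector in $\Omega$. Since $\Psi$ is constant on $\Omega$, property 2 follows if we show that, for a ``yes'' instance, $\Psi$ holds {\em somewhere} in $\Omega$. Assume from now on that the answer is ``yes,'' that is, $\max v>0$.

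\smallskip
{\bf Step 1: for all small $a$, the system~\eqref{eq:kkt} has a solution with $v(\xi)>0$.}
Let $\xi^*$ maximize $v(\xi)+a\cdot\xi$. If $2\sqrt n\,\|a\|<\max v$, then $v(\xi^*)>0$. Let $C$ be the compact set of minimizers of $f(\xi^*,\cdot)$. We claim that $0$ lies in the convex hull of the vectors
\[
\nabla_\xi\big(f(\xi,\eta)+a\cdot\xi\big)\big|_{\xi=\xi^*}\in\R^n,\qquad\eta\in C .
\]
Otherwise, there is a direction in which $f(\xi,\eta)+a\cdot\xi$ increases at a uniformly positive rate for all $\eta$ in a neighborhood of $C$. Outside that neighborhood, $f(\xi^*,\eta)$ exceeds its minimum by a fixed amount. A short move in this direction would therefore increase $v(\xi)+a\cdot\xi$, a contradiction. By Carath\'eodory's theorem, $0$ is a convex combination of $n+1$ of these vectors, possibly with repetitions. The corresponding points $\eta_j\in C$ and weights $\lambda_j$ solve~\eqref{eq:kkt}.

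\smallskip
{\bf Step 2: for almost every $a$, only finitely many $\xi$ occur in solutions of~\eqref{eq:kkt}.}
Write the set of all pairs $(a,w)\in\R^{2n}\times\T^N$ that satisfy~\eqref{eq:kkt} as a finite union of smooth semialgebraic manifolds, and let $Z$ be one of them. On $Z$ the functions $G_j$ coincide, so their differentials do too. By~\eqref{eq:kkt}, the following holds on $Z$:
\[
dG_0=\sum_j\lambda_j\,dG_j=\sum_{i=1}^{2n}\xi_i\,da_i .
\]
Taking the exterior derivative gives
\begin{equation}\label{eq:form}
\sum_{i=1}^{2n}d\xi_i\wedge da_i=0\quad\text{on }Z .
\end{equation}
By Sard's theorem, almost every $a$ is a regular value of the projection $Z\to\R^{2n}$ for each of the finitely many $Z$. Fix such an $a$. The fiber $Z_a$ is a manifold, possibly empty. At a point of $Z_a$, let $X$ be any vector tangent to $Z_a$, so that $da(X)=0$. Given $i$, choose $Y$ tangent to $Z$ such that $da(Y)$ is the $i$th unit vector. Evaluating~\eqref{eq:form} on $(X,Y)$ gives $d\xi_i(X)=0$. So $\xi$ is constant on each of the finitely many connected components of $Z_a$.

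\smallskip
{\bf Step 3: choosing $(a,b)\in\Omega$.}
The projection of $\Omega$ onto the $a$ coordinates meets every neighborhood of $0$ in a set of positive measure. So it contains an $a$ to which Steps 1 and 2 both apply. Fix this $a$, and take $\xi^*$ from Step 1. Choose a small closed ball $B\subset\T^n$ around $\xi^*$ on which $v>0$ and which contains no other $\xi$ occurring in a solution of~\eqref{eq:kkt}. Let $\hat B=\{w\in\T^N:\xi\in B\}$.

The function $H_a$ vanishes at an interior point of $\hat B$ and is positive on the compact boundary of $\hat B$. Hence, for all sufficiently small $b$, the function $H_a(w)+b\cdot w$ attains its minimum over $\hat B$ at an interior point. This is a critical point with $x(\xi)$ uncovered. Moreover, for almost every $b$, all critical points of this function on $\T^N$ are nondegenerate; this is a standard consequence of Sard's theorem~\citep[Chapter 1, \S7]{GP74}. The set $\{b:(a,b)\in\Omega\}$ meets every neighborhood of $0$ in a set of positive measure, so it contains a $b$ with both properties. For this $b$, the formula $\Psi(a,b)$ holds.
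\end{proof}

\section{Hardness with Four or More Players}
\label{se:four}

The system $h$ may have irregular zeros, and zeros that give covered points. The game will eliminate the latter through invasion. To keep the mutant strategies themselves out of every ESS, we use Conitzer's duplication device~\citep{Con19}, which was extended to several players in~\citep{BH22}.

\begin{lemma}[\citep{Con19,BH22}]\label{le:twins}
If $s\ne s'$ and $F_s=F_{s'}$, then no ESS has $s$ in its support.
\end{lemma}
\begin{proof}
If $\sigma_s>0$, obtain $\tau$ from $\sigma$ by moving the mass on $s$ to $s'$. The left side of~\eqref{eq:ess} is then zero for all $\eps$.
\end{proof}

As in~\citep{BH22}, we encode equations by a sum of squares. To need only four players, we let residents and mutants interact through {\em bilinear} forms.

\begin{theorem}\label{th:main}
For every fixed $m\ge4$, the problems ESS$_m$ and LSS$_m$ are $\EAR$-complete. They remain hard for partnership games with integer payoffs written in unary, under the promise that the game either has an LSS or has no ESS.
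\end{theorem}
\begin{proof}
Membership is due to Blanc and Hansen~\citep{BH22}. For hardness, take an instance $(n,k,q)$ of UNCOVERED-POINT, and let $h$ be given by Lemma~\ref{le:regular}.

\smallskip
{\bf The reduction.}
Create $M+1$ {\em resident} strategies, with probabilities $\alpha=(\alpha_0,\dots,\alpha_M)$. Create two copies of each of $k+1$ {\em mutant} strategies, with probability vectors $\beta'$ and $\beta''$, and put $\beta=\beta'+\beta''=(\beta_0,\dots,\beta_k)$. Let $\bar\alpha$ and $\bar\beta$ be the sums of the entries of $\alpha$ and $\beta$. Define
\[
z_i(\alpha)=2M\alpha_i/\bar\alpha-1\quad(1\le i\le M),\qquad
y_i(\beta)=2k\beta_i/\bar\beta-1\quad(1\le i\le k).
\]
On the hyperplane $\bar\alpha=1$, the map $z$ is an affine bijection onto $\R^M$, and the image of the probability simplex contains $[-1,1]^M$. The same holds for $y$ and $[-1,1]^k$. Let
\begin{gather*}
\hat h(\alpha)=\bar\alpha^2\,h(z(\alpha)),\qquad \hat q(\beta)=\bar\beta^2\,q(y(\beta)),\\
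\ell_i(\alpha,\beta)=\bar\alpha\bar\beta\,\big(z_i(\alpha)-y_i(\beta)\big)=2M\alpha_i\bar\beta-2k\beta_i\bar\alpha\qquad(1\le i\le n).
\end{gather*}
The entries of $\hat h$ and $\hat q$ are quadratic forms, and those of $\ell$ are bilinear forms. For probability vectors $\alpha$, the construction gives:
\begin{equation}\label{eq:covered}
(z_1(\alpha),\dots,z_n(\alpha))\text{ is covered}\iff
\ell(\alpha,\beta)=0\text{ and }\hat q(\beta)=0\text{ for some nonzero }\beta\ge0 .
\end{equation}
We output the $m$-player partnership game whose polynomial agrees on the simplex with
\[
P=-\|\hat h(\alpha)\|^2-\|\ell(\alpha,\beta)\|^2-\|\hat q(\beta)\|^2 .
\]
Explicitly, we symmetrize the coefficients of $(\bar\alpha+\bar\beta)^{m-4}P$. After scaling by $m!$, which does not affect stability, the payoffs are polynomially bounded integers.

\smallskip
{\bf Example.}
To illustrate the game alone, let $n=k=M=1$, $q(y)=y$, and $h(z)=z^2-z$. Then
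\[
P=-4\alpha_0^2(\alpha_0-\alpha_1)^2-4(\alpha_1\beta_0-\alpha_0\beta_1)^2-(\beta_1^2-\beta_0^2)^2 .
\]
The zero $z=0$ is covered, and its strategy $\alpha=(1/2,1/2)$ is invaded by $\beta=(1/2,1/2)$. The zero $z=1$ is uncovered, and its strategy $\alpha=(0,1)$ is an LSS.

\smallskip
{\bf Proof of equivalence.}
Suppose first that the game has an ESS $\sigma$. By Lemma~\ref{le:twins}, $\sigma=(\alpha,0,0)$. For any strategy $\tau=(0,\beta,0)$,
\[
P\big((1-\eps)\sigma+\eps\tau\big)=-(1-\eps)^4\|\hat h(\alpha)\|^2-(1-\eps)^2\eps^2\|\ell(\alpha,\beta)\|^2-\eps^4\|\hat q(\beta)\|^2 .
\]
If $\hat h(\alpha)\ne0$, this has positive derivative at $\eps=0$, so $\tau$ invades. Hence $z(\alpha)$ is a zero of $h$, and its first $n$ coordinates form a point $x\in[-1,1]^n$. If $x$ were covered, then by~\eqref{eq:covered} some $\tau$ would make the expression identically zero, and this $\tau$ would invade. So $x$ is uncovered, and the answer is ``yes.''

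Conversely, suppose that the answer is ``yes.'' Choose a probability vector $\alpha^*$ such that $z(\alpha^*)$ is a regular zero of $h$ whose first $n$ coordinates form an uncovered point. We show that $\sigma=(\alpha^*,0,0)$ is an LSS. Let $\tau=(\alpha,\beta',\beta'')\neq\sigma$ be close to $\sigma$, and put $d=\tau-\sigma$. We must prove that $d\cdot\nabla P(\tau)<0$.

Every entry $g$ of $\hat h$, $\ell$, or $\hat q$ is a quadratic form on $\R^S$ that vanishes at $\sigma$. Therefore $d\cdot\nabla g(\tau)=g(\tau)+g(d)$, and
\begin{equation}\label{eq:radial}
-\tfrac12\,d\cdot\nabla P(\tau)=\sum_g g(\tau)\big(g(\tau)+g(d)\big).
\end{equation}
Write $t=\bar\beta$, $\alpha=(1-t)\alpha'$, and $e=\alpha'-\alpha^*$. Then $\alpha'$ is a probability vector, and the resident part of $d$ is $(1-t)e-t\alpha^*$. Both $t$ and $e$ tend to $0$ as $\tau\to\sigma$. We bound the three groups of terms in~\eqref{eq:radial}.
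\begin{itemize}
\item Let $J$ be the Jacobian of $\hat h$ at $\alpha^*$. The entries of $e$ sum to zero, so regularity gives $\|Je\|^2\ge2c\|e\|^2$ for a constant $c>0$. We have
\[
\hat h(\tau)=(1-t)^2\big(Je+\hat h(e)\big),\qquad \hat h(d)=(1-t)^2\hat h(e)-t(1-t)Je .
\]
So these terms contribute $\|Je\|^2+o(\|e\|^2)$.
\item Put $\ell'=\ell(\alpha',\beta)$. Then $\ell(\tau)=(1-t)\ell'$ and $\ell(d)=\ell(e,\beta)-t\ell'$. For small $t$, these terms contribute
\[
(1-t)(1-2t)\|\ell'\|^2+(1-t)\,\ell'\cdot\ell(e,\beta)\ \ge\ \tfrac12\|\ell'\|^2-\|\ell(e,\beta)\|^2 ,
\]
and $\|\ell(e,\beta)\|^2=O(t^2\|e\|^2)=o(\|e\|^2)$.
\item Since $\hat q(\tau)=\hat q(d)=\hat q(\beta)$, the remaining terms contribute $2\|\hat q(\beta)\|^2$.
\end{itemize}
Thus, throughout some neighborhood of $\sigma$,
\[
-\tfrac12\,d\cdot\nabla P(\tau)\ \ge\ c\|e\|^2+\tfrac12\|\ell(\alpha',\beta)\|^2+2\|\hat q(\beta)\|^2 .
\]
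If $e\neq0$, the right side is positive. If $e=0$, then $\alpha'=\alpha^*$, and $\beta\ne0$ because $\tau\neq\sigma$. In that case the right side is positive by~\eqref{eq:covered}. So $\sigma$ is an LSS.
\end{proof}

\section{Three Players}
\label{se:three}

With three players, $F$ is a vector of quadratic forms. For a fixed $\sigma$,
\[
d\cdot F(\sigma+\eps d)=g_0(d)+\eps g_1(d)+\eps^2g_2(d),
\]
where
\[
g_0(d)=d\cdot F(\sigma),\qquad g_1(d)=d\cdot DF(\sigma)d,\qquad g_2(d)=d\cdot F(d)
\]
are forms of degrees one, two, and three. So $\tau\neq\sigma$ invades $\sigma$ if and only if the triple $(g_0,g_1,g_2)$ at $d=\tau-\sigma$ is lexicographically at least $(0,0,0)$.

We will see that both the resident and the most dangerous mutant are determined by their supports. For the resident this goes back to Broom, Cannings, and Vickers~\citep{BCV97}. Ahmadi and Zhang~\citep{AZ22cubic} exploit the same convexity for local minima of cubic polynomials. What we need in addition is a certificate that a given support has {\em no} candidate.

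\begin{defin}
Let $A$ be a real matrix with $t$ columns, and let $\Phi:\R^t\to\R^t$ be a polynomial map of degree at most two. Put
\[
E=\{x:Ax=0,\ \textstyle\sum_ix_i=1\},\qquad W=\{d:Ad=0,\ \sum_id_i=0\}.
\]
A {\em stable point} of $(A,\Phi)$ is a point $x\in E$ with positive coordinates such that $d\cdot\Phi(x)=0$ and $d\cdot D\Phi(x)d<0$ for all nonzero $d\in W$.
\end{defin}

\begin{lemma}\label{le:stable}
There is at most one stable point. Each of the statements ``$x$ is a stable point'' and ``there is no stable point'' is expressed by an existential formula, in which the coefficients of $A$ and $\Phi$ are free variables, that can be constructed in time polynomial in the dimensions of $A$.
\end{lemma}
\begin{proof}
Let the columns of $B$ be a basis of $W$, and define the block-diagonal symmetric matrix
\[
Q(x)=\operatorname{diag}(x)\oplus\Big(-B^\top\big(D\Phi(x)+D\Phi(x)^\top\big)B\Big).
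\]
It is affine in $x$; let $Q_0$ be its linear part. A point $x\in E$ is stable if and only if $Q(x)\succ0$ and $B^\top\Phi(x)=0$.

Suppose that $x^*$ is stable, and that $x\in E$ satisfies $x\neq x^*$ and $Q(x)\succeq0$. Let $d=x^*-x$. Then $Q(x+\theta d)\succ0$ for $0<\theta\le1$. So $d\cdot\Phi(x+\theta d)$ is strictly decreasing in $\theta\in[0,1]$, and it vanishes at $\theta=1$. Hence
\begin{equation}\label{eq:mono}
(x^*-x)\cdot\Phi(x)>0 .
\end{equation}
In particular $x$ is not stable, which proves uniqueness.

We claim that there is no stable point if and only if one of the following holds. Here $\langle\cdot,\cdot\rangle$ is the trace inner product.
\begin{enumerate}
\item[(a)] The all-ones vector lies in the row space of $A$.
\item[(b)] There are $x\in E$ and $Y\succeq0$ with $\tr Y=1$, $\langle Y,Q(x)\rangle\le0$, and $\langle Y,Q_0(d)\rangle=0$ for all $d\in W$.
\item[(c)] There are $x\in E$ and $Y\succeq0$ such that $Q(x)$ is positive semidefinite and singular, $\langle Y,Q(x)\rangle=0$, and $d\cdot\Phi(x)+\langle Y,Q_0(d)\rangle=0$ for all $d\in W$.
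\end{enumerate}
Condition (a) says that $E$ is empty. For nonempty $E$, the separating hyperplane theorem shows that (b) holds if and only if $Q(E)$ contains no positive definite matrix. So each of (a) and (b) excludes a stable point. If (c) holds and $x^*$ is stable, then $x^*\neq x$ and
\[
(x^*-x)\cdot\Phi(x)=-\langle Y,Q(x^*)\rangle\le0 ,
\]
contrary to~\eqref{eq:mono}.

Conversely, suppose that there is no stable point and that (a) and (b) fail. The set $C=\{x\in E:Q(x)\succeq0\}$ is compact and convex, and contains a point with $Q\succ0$. Apply Brouwer's theorem to the map that sends $x$ to the point of $C$ nearest to $x+\Phi(x)$. A fixed point $x$ maximizes the linear function $x'\mapsto x'\cdot\Phi(x)$ over $C$. Slater's condition holds, so there is a multiplier $Y\succeq0$ satisfying the equations in (c). If $Q(x)$ were positive definite, then $Y=0$ and $x$ would be stable. So (c) holds, proving the claim.

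It remains to write the formulas. Let $\bar A$ be $A$ with an all-ones row appended. The columns of $B$ form a basis of $W$ if and only if there are matrices $B'$ and $A'$ with
\[
\bar AB=0,\qquad B'B=I,\qquad BB'+A'\bar A=I .
\]
We take a disjunction over the possible numbers of columns of $B$. The linear conditions on $d\in W$ need only be checked on these columns. Finally, a matrix is positive semidefinite if and only if it equals $LL^\top$ for some square matrix $L$. Invertibility is witnessed by an inverse, and singularity by a unit vector in the kernel.
\end{proof}

For a nonempty set $R\subseteq S$, restrict $F$ to the variables and coordinates in $R$, and take $A=0$. Let $\sigma_R$ be the stable point of this pair, if it exists.

Given $\sigma=\sigma_R$ and a nonempty $T\subseteq S$ with $R\not\subseteq T$, regard $g_1(\tau-\sigma)$ and $g_2(\tau-\sigma)$ as polynomials in $\tau\in\R^T$. Consider the affine equations stating that all partial derivatives of the first polynomial are equal. Multiply their constant terms by $\sum_s\tau_s$, and write the result as $A\tau=0$. Let $\Phi$ be the gradient of the second polynomial. Let $\tau_{R,T}$ be the stable point of $(A,\Phi)$, if it exists.

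\begin{lemma}\label{le:supports}
In a three-player game, an ESS with support $R$ equals $\sigma_R$. If $\sigma_R$ exists, then it is an ESS if and only if no $\tau_{R,T}$ invades it.
\end{lemma}
\begin{proof}
Let $\sigma$ be an ESS with support $R$, and let $d\ne0$ be supported on $R$ with zero sum. Both $d$ and $-d$ are feasible directions, so $g_0(d)=0$ and $g_1(d)\le0$. If $g_1(d)=0$, then one of the two directions invades, because $g_2$ is odd. So $g_1(d)<0$, and $\sigma=\sigma_R$.

An ESS is not invaded by any $\tau_{R,T}$, since these strategies have supports different from $R$. Conversely, suppose that $\sigma=\sigma_R$ is invaded. Whether $\tau$ invades depends only on the ray from $\sigma$ through $\tau$. Following this ray to the point where it leaves the simplex, we find an invader whose support does not contain $R$. The strategies with such supports form a compact set. Among them, choose $\tau$ to maximize $(g_0,g_1,g_2)(\tau-\sigma)$ lexicographically and, subject to that, to have minimal support $T$. Then $\tau$ invades $\sigma$. We show that $\tau=\tau_{R,T}$, viewing the $g_i$ as functions of $\tau$.

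The affine function $g_0$ is maximized over $\Delta(T)$ at the relative interior point $\tau$, so it is constant on $\Delta(T)$. Hence $\tau$ maximizes $g_1$ over $\Delta(T)$. It therefore lies in $E$, which is the set of critical points of $g_1$ on the affine hull of $\Delta(T)$. The function $g_1$ is constant on the affine space $E$, so $\tau$ maximizes $g_2$ over $E\cap\Delta(T)$. Thus, along $W$, the gradient of $g_2$ at $\tau$ vanishes and its Hessian is negative semidefinite.

Suppose the Hessian form vanishes at some nonzero $d\in W$. Along the line $\tau+\theta d$, the function $g_2$ then differs from its value at $\tau$ by a multiple of $\theta^3$. By maximality this multiple is zero. Moving along the line to the boundary of $\Delta(T)$ gives a maximizer with smaller support, a contradiction. So $\tau$ is the stable point.
\end{proof}

\begin{theorem}\label{th:three}
The problems ESS$_3$ and LSS$_3$ coincide, and they belong to $\DDR$.
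\end{theorem}
\begin{proof}
Let $\sigma$ be an ESS, and let $R'$ be the set of pure best responses to $\sigma$. Consider the closed cone of directions from $\sigma$ into $\Delta(R')$. On this cone $g_0=0$ and $g_1\le0$, and $g_2<0$ at the nonzero points where $g_1=0$. By compactness of its set of unit vectors, $g_1+g_2<0$ at all sufficiently short nonzero vectors of the cone. Now let $\tau$ be close to $\sigma$ and put mass $t>0$ outside $R'$. Then $g_0(\tau-\sigma)\le-ct$ for a constant $c>0$. Moving this mass into $R'$ changes $g_1+g_2$ by only $o(t)$, because the gradient of $g_1+g_2$ vanishes at $0$. So
\[
(\tau-\sigma)\cdot F(\tau)=(g_0+g_1+g_2)(\tau-\sigma)<0
\]
for all $\tau\ne\sigma$ near $\sigma$, and $\sigma$ is an LSS.

By Lemma~\ref{le:supports}, the game has an ESS if and only if there is a nonempty $R$ such that, for all nonempty $T$, the following holds:
\begin{quote}
$\sigma_R$ exists, and either $R\subseteq T$, or $\tau_{R,T}$ does not exist, or $\tau_{R,T}$ exists and does not invade $\sigma_R$.
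\end{quote}
The negation of this condition is:
\begin{quote}
$\sigma_R$ does not exist, or $R\not\subseteq T$ and both $\sigma_R$ and $\tau_{R,T}$ exist and the latter invades the former.
\end{quote}
The coefficients of the pair that defines $\tau_{R,T}$ are explicit polynomials in $\sigma_R$, and invasion is a quantifier-free condition. So by Lemma~\ref{le:stable}, both statements can be written as existential sentences in polynomial time. The condition is therefore in $\ER\cap\AR$.
\end{proof}

\appendix
\section{Semidefinite Feasibility with Three Players}
\label{se:sdp}

In STRICT-SDP, we are given symmetric integer $n\times n$ matrices $A_1,\dots,A_k$, and we are asked whether $A(x)=\sum_ix_iA_i$ is positive definite for some $x\in\R^k$. To my knowledge, this problem is not known to lie in the polynomial hierarchy; a recent preprint~\citep{Mei26} gives upper bounds for semidefinite feasibility in the counting hierarchy. The next theorem shows that removing the oracle from Theorem~\ref{th:three} would put STRICT-SDP in $\Sigma_2^P$. Ahmadi and Zhang~\citep{AZ22cubic} gave a related encoding of semidefinite constraints by local minima of cubics. Here we must also obtain strict stability and keep all variables bounded.

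\begin{theorem}
STRICT-SDP reduces to ESS$_3$.
\end{theorem}
\begin{proof}
{\bf A quadratic map.}
Let $\Psi(\eps)$ state that there are $x\in\R^k$ and $V\in\R^{n\times n}$, with all entries in $[-1,1]$, such that
\[
x_i=\tfrac12\tr(V^\top A_iV)\ \text{ for all }i,\qquad A(x)V=\eps I,\qquad A(x)\succ4n\eps I .
\]
Suppose that the answer is ``yes.'' The function $\|x\|^2+\tr A(x)^{-1}$ tends to infinity at the boundary of $\{x:A(x)\succ0\}$ and as $\|x\|\to\infty$, so it has a minimizer $\hat x$ in this set. With $\hat V=A(\hat x)^{-1}$, stationarity says that $\hat x_i=\frac12\tr(\hat V^\top A_i\hat V)$. Hence $(x,V)=(\eps^{2/3}\hat x,\eps^{1/3}\hat V)$ satisfies $\Psi(\eps)$ for all sufficiently small $\eps>0$. With $K$ from Lemma~\ref{le:tiny}, it follows that for a ``yes'' instance $\Psi(\eps)$ holds whenever $0<\eps\le2^{-2^K}$.

Define a map $\Phi$ in the variables $z=(x,V,e_1,\dots,e_K)$ by
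\begin{gather*}
\Phi_{x_i}=\tfrac12\tr(V^\top A_iV)-x_i,\qquad \Phi_V=e_K^2I-A(x)V,\\
\Phi_{e_1}=\tfrac14-e_1,\qquad \Phi_{e_j}=e_{j-1}^2-e_j\quad(2\le j\le K).
\end{gather*}
Call $z$ {\em attracting} if $\Phi(z)=0$ and $d\cdot D\Phi(z)d<0$ for all $d\neq0$. For $d=(\xi,U,\theta)$, the two terms $\tr(U^\top A(\xi)V)$ cancel, leaving
\[
d\cdot D\Phi(z)d=-\|\xi\|^2-\tr\big(U^\top A(x)U\big)+2e_K\theta_K\tr U-\|\theta\|^2+2\sum_{j=2}^Ke_{j-1}\theta_{j-1}\theta_j .
\]
Taking $\xi=0$ and $\theta=0$ shows that $A(x)\succ0$ at every attracting point.

Conversely, for a ``yes'' instance, let $e_j=2^{-2^j}$ and $\eps=e_K^2$, and take $(x,V)$ from $\Psi(\eps)$. Then $\Phi(z)=0$. We have $e_j\le1/4$ and $2e_K\theta_K\tr U\le\theta_K^2/4+4n\eps\tr(U^\top U)$. So the quadratic form above is at most
\[
-\|\xi\|^2-\|\theta\|^2/4-\tr\big(U^\top(A(x)-4n\eps I)U\big),
\]
which is negative for $d\ne0$. Thus there is an attracting point with all coordinates in $[-1,1]$.

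\smallskip
{\bf The game.}
Let $N$ be the number of variables of $\Phi$. Create residents $0,\dots,N$ with probabilities $\alpha_0,\dots,\alpha_N$, and put
\[
z_i(\alpha)=2N(N+1)\Big(\alpha_i-\frac1{N+1}\Big)\qquad(1\le i\le N).
\]
Let $F_0=0$ and $F_i=c\,\Phi_i(z(\alpha))$, where the rational number $c>0$ is small enough that $|F_i|<1$ for all $\alpha\in[0,1]^{N+1}$. For each $i\in\{0,\dots,N\}$, add two {\em guard} strategies, both with payoff $1-4(N+1)\alpha_i$. All payoffs have degree at most two, so this defines a three-player game.

By Lemma~\ref{le:twins}, an ESS uses only residents. It uses all of them, because if $\alpha_i=0$ then a guard earns $1$, which is more than any resident earns. By Lemma~\ref{le:supports}, it is a stable point on the face of the residents. For $d=(d_0,\dots,d_N)$ with zero sum, we have $d\cdot F=c\sum_{i\ge1}d_i\Phi_i$, and $d_1,\dots,d_N$ are arbitrary. So $z(\alpha)$ is attracting, and the answer is ``yes.''

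Conversely, an attracting point in $[-1,1]^N$ equals $z(\alpha)$ for a probability vector $\alpha$ whose entries are all at least $1/(2(N+1))$. Against $\alpha$, the residents earn $0$ and the guards earn at most $-1$. A mutant that uses a guard has $g_0<0$, and every other mutant has $g_0=0$ and $g_1<0$. So $\alpha$ is an ESS.
\end{proof}

\end{document}
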